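\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Sym}{\operatorname{Sym}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Morphisms and their ramification divisors]
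{On the recovery of finite morphisms from their ramification divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a general endomorphism of degree $d\geq 2$ of $\Pp^n$,
$n\geq 2$, is determined by its critical hypersurface up to an automorphism
of the target, except when $n=d=2$. The same holds for general projections
of any projective manifold of dimension at least two, embedded by a high
power of a very ample line bundle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A rational function of degree $d$ on $\Pp^1$ has $2d-2$ critical points.
Recovering the function from these points is a classical problem of Schubert
calculus. Up to automorphisms of the target, a general configuration comes
from $\frac1d\binom{2d-2}{d-1}$ different functions \cite{Gol}. If the points
are real, then all these functions can be chosen real \cite{EG}.

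\medskip

The problem makes sense in every dimension. A general linear projection of a
smooth $n$-fold $X\subset\Pp^N$ to $\Pp^n$ has a ramification divisor, and this
defines a rational map from a Grassmannian to a linear system. Flenner and
Manaresi \cite{FM} studied when this map is generically finite. Deopurkar,
Duryev and Patel \cite{DDP} proved generic finiteness for a large class of
varieties. They also computed the degree for several varieties of minimal
degree, for which source and target have the same dimension.

\medskip

These results leave open the corresponding Torelli problem: does the
ramification divisor determine the projection? For the Veronese varieties,
this asks whether $n+1$ general forms of degree $d$ in $n+1$ variables are
determined, up to linear combinations, by their Jacobian determinant. To our
knowledge this was not known even for three ternary cubics. In
Theorems \ref{main} and \ref{general} we solve the problem for all Veronese
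varieties, and for all sufficiently high Veronese embeddings of any manifold
of dimension at least two.

\begin{mainthm}
Let $n\geq 2$.
\begin{enumerate}
\item Let $d\geq 2$ and $(n,d)\neq(2,2)$. If $f$ is a general endomorphism of
$\Pp^n$ of degree $d$, then every endomorphism with the same ramification
divisor equals $\alpha\circ f$ for some $\alpha\in\mathrm{PGL}_{n+1}(\Cc)$.
\item Let $X$ be a smooth complex projective variety of dimension $n$ and let
$A$ be very ample. For every sufficiently large $d$, a general morphism
$f:X\to\Pp^n$ with $f^*\Oo(1)\cong A^d$ is determined among such morphisms by
its ramification divisor, up to $\mathrm{PGL}_{n+1}(\Cc)$.
\end{enumerate}
\end{mainthm}

Generic injectivity has been studied for several related maps. Ciliberto and
Ottaviani \cite{CO} and Beorchia \cite{Beo} considered the Hessian of a single
form. Brivio and Verra \cite{BV} considered the theta divisor of a vector
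bundle. Chisini's conjecture, proved for generic projections of surfaces by
Kulikov \cite{Kul}, concerns the branch curve in the target, whereas our
divisor lies in the source. We recover a point from the tangent space to the
image at that point. This strategy is due to Carlson and Griffiths \cite{CG}
and Donagi \cite{Don}, who used it for period maps.

\medskip

The paper is arranged as follows. Section \ref{background} expresses the
ramification divisor through differential forms on a cone.
Section \ref{question} reduces the problem to a statement of linear algebra
and explains the exception $n=d=2$. Section \ref{proof} proves part (1). For
$d=2$ we compare the left and right kernels of the Jacobian matrix. For
$d\geq3$ we compute a limit of tangent spaces at the power map.
Section \ref{application} applies this computation to prove part (2). The
Appendix contains a Wronskian estimate which is needed only for part (2).

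\section{Background}\label{background}

\subsection{Forms on the cone and the Jacobian map}

We work over $\Cc$. Throughout, $X$ is a smooth connected projective variety
of dimension $n\geq2$, $A$ is a very ample line bundle of degree
$\delta=c_1(A)^n$, and $d\geq2$. Note that $\delta=1$ only for
$(X,A)=(\Pp^n,\Oo(1))$.

Let $Y\to X$ be the affine cone with its vertex removed. It is smooth of
dimension $n+1$ and carries an action of $\Cc^*$. The regular functions of
weight $k$ on $Y$ form the space $S_k=H^0(X,A^k)$. We write $\Omega^p_k$ for
the space of regular $p$-forms of weight $k$ on $Y$. If $\Ee^p$ is the vector
bundle on $X$ of invariant $p$-forms, then
\[
\Omega^p_k=H^0(X,\Ee^p\otimes A^k).
\]
These spaces are finite dimensional and vanish for $k\ll0$. Contraction with
the Euler vector field identifies $\Ee^{n+1}$ with $K_X$. The differentials of
the elements of $S_1$ generate every cotangent space of $Y$.

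\begin{definition}
For a subspace $W\subset S_d$ with basis $f_0,\dots,f_n$, put
\[
J=\dd f_0\wedge\dots\wedge\dd f_n\in\Omega^{n+1}_{(n+1)d}.
\]
The \emph{Jacobian map} is
\[
\rho:\Gr(n+1,S_d)\dashrightarrow\Pp\big(\Omega^{n+1}_{(n+1)d}\big),
\qquad W\mapsto[J].
\]
We regard it as a morphism on the open set where $J\neq0$.
\end{definition}

This is the projection-ramification map of \cite{DDP} for the embedding by
$A^d$. If $W$ has no base points, it defines a finite morphism $X\to\Pp^n$ up
to $\mathrm{PGL}_{n+1}(\Cc)$, and the divisor of $J$ is its ramification
divisor. On $\Pp^n$ we have
$J=\det(\partial f_i/\partial x_j)\,\dd x_0\wedge\dots\wedge\dd x_n$.

\subsection{Cofactors and tangent spaces}

Suppose that $J\neq0$. The \emph{cofactor forms}
\[
\xi_i=(-1)^{n-i}\,\dd f_0\wedge\dots\wedge\widehat{\dd f_i}\wedge\dots
\wedge\dd f_n\in\Omega^n_{nd}
\]
are closed. They satisfy $\xi_i\wedge\dd f_i=J$ and $\xi_i\wedge\dd f_j=0$ for
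$j\neq i$. Hence they span a space $N_W\cong\bigwedge^nW$ of dimension $n+1$.

\begin{lemma}\label{cofactors}
If $W$ and $W'$ have nonzero Jacobians and $N_W=N_{W'}$, then $W=W'$.
\end{lemma}

\begin{proof}
Every invertible complex matrix is an adjugate. So $W'$ has a basis
$f_0',\dots,f_n'$ whose cofactor forms are $\xi_0,\dots,\xi_n$. The relations
above give $\dd f_j'=\mu\,\dd f_j$ for all $j$, where $\mu=J'/J$. Taking
cofactor forms gives $\mu^n=1$, so $\mu$ is constant. Since the functions have
positive weight, $f_j'=\mu f_j$.
\end{proof}

The derivative of $J$ with respect to $f=(f_0,\dots,f_n)$ is
\begin{equation}\label{Phi}
\Phi_f:S_d^{n+1}\to\Omega^{n+1}_{(n+1)d},\qquad
(h_0,\dots,h_n)\mapsto\sum_i\xi_i\wedge\dd h_i.
\end{equation}
Its image $T_W$ depends only on $W$ and contains $J$. Its kernel contains a
copy of $\mathfrak{sl}(W)$, so
\begin{equation}\label{r}
\dim T_W\leq r:=(n+1)\dim S_d-(n+1)^2+1.
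\end{equation}
The Grassmannian has dimension $r-1$, and the differential of $\rho$ has image
$T_W/\Cc J$. Thus $\dim T_W=r$ if and only if $\rho$ is an immersion at $W$.

\section{The main question}\label{question}

\subsection{The question and its infinitesimal form}

In the above notation the problem reads as follows.

\begin{quote}
Is $\rho$ birational onto its image?
\end{quote}

A positive answer implies that a general $W$ is the only point of its fibre.
To obtain a linear version of the question, for a subspace
$T\subset\Omega^{n+1}_{(n+1)d}$ put
\[
C(T)=\{\xi\in\Omega^n_{nd}\mid \dd\xi=0,\ \
\xi\wedge\dd h\in T\text{ for all }h\in S_d\}.
\]
By \eqref{Phi} we have $N_W\subset C(T_W)$.

\begin{quote}
Is $C(T_W)=N_W$ for general $W$?
\end{quote}

\begin{proposition}\label{criterion}
Let $T_0$ be a limit, in the Grassmannian of $r$-planes, of spaces $T_W$ of
dimension $r$. If $\dim C(T_0)\leq n+1$, then $\rho$ is birational onto its
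image.
\end{proposition}

\begin{proof}
The spaces $C(T)$ are the kernels of a map of vector bundles on the
Grassmannian of $r$-planes. So $\dim C(T)$ is upper semicontinuous. Hence there
is a dense open set $U\subset\Gr(n+1,S_d)$ on which $\rho$ is an immersion and
$C(T_W)=N_W$.

The closure $Z$ of the image of $\rho$ has dimension $r-1$. The complement of
$U$ has smaller dimension. Therefore a general point $z\in Z$ is smooth and
has all its preimages in $U$. For each preimage $W$, the space $\Pp(T_W)$ is
the embedded tangent space of $Z$ at $z$. So $z$ determines $T_W$, hence $N_W$,
and hence $W$ by Lemma \ref{cofactors}. In characteristic zero a generically
injective map is birational onto its image.
\end{proof}

\subsection{Example}\label{example}

Let $X=\Pp^2$, $A=\Oo(1)$ and $d=2$. The net of conics
\[
W_\lambda=\langle x^2+2\lambda yz,\ y^2+2\lambda xz,\ z^2+2\lambda xy\rangle
\]
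has Jacobian curve
\[
(1+2\lambda^3)xyz-\lambda^2(x^3+y^3+z^3)=0.
\]
A general curve in this pencil arises from three values of $\lambda$, and every
smooth cubic is projectively equivalent to a member of the pencil. So $\rho$
is not birational. This reflects the classical fact that a general cubic is
the Hessian of three cubics (\cite{Dol}, Section 3.2). Here $T_W$ is the whole
space of cubics for general $W$, and it carries no information about $W$.

\section{The main theorem}\label{proof}

\subsection{The case $d=2$: the two kernels}

For quadrics the Jacobian is the determinant of a matrix of linear forms. We
use the correspondence between such matrices and their cokernel sheaves
\cite{Bea}. For $n=3$ the geometry is that of Cayley's symmetroid; see
\cite{Cos}.

\begin{proposition}\label{quadrics}
Let $(X,A)=(\Pp^n,\Oo(1))$ with $n\geq3$, and let $d=2$. Then $\rho$ is
birational onto its image.
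\end{proposition}

\begin{proof}
The map $\rho$ is generically finite by Proposition \ref{limit} below, whose
proof is independent of this subsection. So it suffices to compare two
subspaces $W,W'$ with the same Jacobian hypersurface $R$, where $W$ is very
general and $W'$ lies in a prescribed dense open set. Primes will denote the
objects attached to $W'$.

Write $\Pp^n=\Pp(V)$ for the space of lines in $V$, and view
$W\subset\Sym^2V^*$ as a space of symmetric bilinear forms. The Jacobian
matrix at $x$ is
\[
M(x):W\to V^*,\qquad Q\mapsto Q(x,\cdot).
\]
Put
\[
\tilde R=\{(x,Q)\in\Pp(V)\times\Pp(W)\mid Q(x,\cdot)=0\}.
\]
For $x\neq0$ the map $\Sym^2V^*\to V^*$, $Q\mapsto Q(x,\cdot)$, is surjective.
Generic transversality therefore shows that $\tilde R$ is a smooth complete
intersection of $n+1$ divisors of bidegree $(1,1)$. It also shows that the
locus where $M$ has corank $k$ is empty or of codimension $k^2$.

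The projection $\tilde R\to R$ is an isomorphism over the corank one locus
$R^\circ$, and the rest of $\tilde R$ has dimension at most $n-3$. So $R$ is a
normal hypersurface and $\Cl(R)=\Pic(\tilde R)$. Let $H$ and $\Lambda$ be the
hyperplane classes of $\Pp(V)$ and $\Pp(W)$. Then
\begin{equation}\label{degrees}
H^{n-1}=\Lambda^{n-1}=n+1,\qquad H^{n-2}\Lambda=\binom{n+1}{2}.
\end{equation}
The quadrics of corank two form a nonempty locus of codimension three in
$\Pp(W)$. Their vertices are lines, so $\tilde R\to\Pp(W)$ contracts a divisor.

\medskip

\emph{Step 1: if $\Lambda'=\Lambda$ in $\Cl(R)$, then $W'=W$.} The transpose
of $M$ gives an exact sequence
\[
0\to V\otimes\Oo(-1)\to W^*\otimes\Oo\to\Ff\to0.
\]
The sheaf $\Ff$ is maximal Cohen--Macaulay on $R$ and equals $\Oo(\Lambda)$ on
$R^\circ$. Hence it is the reflexive sheaf of class $\Lambda$. In particular
$H^0(R,\Oo(\Lambda))=W^*$.

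An isomorphism $\Ff\cong\Ff'$ lifts to the minimal free resolutions. This gives
an isomorphism $\alpha:W\to W'$ and an element $B\in\mathrm{GL}(V)$ with
\[
\alpha(Q)(x,v)=Q(x,Bv).
\]
So $B$ is self-adjoint for every $Q\in W$. Two general quadrics of $W$ can be
diagonalized simultaneously, with distinct ratios of diagonal entries. This
forces $B$ to be diagonal. A third general quadric has no zero entries, which
forces $B$ to be scalar. Thus $W'=W$.

\medskip

\emph{Step 2: the case $n\geq4$.} The zero locus of a section of an ample
vector bundle, if smooth of the expected dimension and of dimension at least
three, has the same Picard group as the ambient manifold (\cite{Laz},
Section 7.1). So $(H,\Lambda)$ and $(H,\Lambda')$ are both bases of $\Cl(R)$,
and $\Lambda'=\pm\Lambda+kH$. By \eqref{degrees}, either $\Lambda'=\Lambda$ or
$\Lambda'=nH-\Lambda$.

The second class comes from the other kernel of $M$. For $x\in R^\circ$ there
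is a unique point $\iota(x)\in\Pp(V)$ with $Q(x,\iota(x))=0$ for all $Q\in W$.
On $R^\circ$ the adjugate of $M$ is the tensor product of the two kernel
vectors. Its entries have degree $n$ and no common zero there. Thus
$\iota^*H=nH-\Lambda$.

The correspondence $\{(x,y)\mid Q(x,y)=0\text{ for all }Q\in W\}$ is symmetric.
Its part where $x$ or $y$ lies outside $R^\circ$ has dimension at most $n-3$.
So $\iota$ is a birational involution of $R$ which is an isomorphism in
codimension one. Hence the map given by $|nH-\Lambda|$ contracts no divisor.
The map given by $|\Lambda'|$ does contract one. Therefore $\Lambda'=\Lambda$.

\medskip

\emph{Step 3: the case $n=3$.} Now $R=\tilde R$ is a smooth quartic surface.
The variety of quadrics of rank at most two has degree ten. So $\Pp(W)$
contains ten of them, and their vertices are disjoint lines
$E_1,\dots,E_{10}\subset R$. For $(x,Q)\in\tilde R$ the adjugate of $Q$ is a
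multiple of $x\otimes x$, and it vanishes exactly on these lines. So
$3\Lambda-2H$ is a combination of the $E_i$. From $\Lambda E_i=0$, $HE_i=1$ and
$E_i^2=-2$ we get
\begin{equation}\label{lines}
3\Lambda=2H+E_1+\dots+E_{10}.
\end{equation}

By the local Torelli theorem (\cite{Huy}, Chapter 6), the smooth quartics of
Picard number at least $12$ lie in countably many subvarieties of codimension
at least $11$ in $\Pp^{34}$. The image of $\rho$ has dimension $24$. Since $W$
is very general, the orthogonal classes $\Lambda,E_1,\dots,E_{10}$ form a basis
of $\Pic(R)\otimes\mathbb{Q}$.

Suppose that $R$ contains another line $F$. Let $k$ be the number of lines
$E_i$ which it meets, and put $m=F\Lambda$. Then $3m=2+k$ by \eqref{lines}, and
$-2=F^2=m^2/4-k/2$. This gives $m^2-6m+12=0$, which has no real solution. So
$R$ has exactly ten lines. Formula \eqref{lines} also holds for $W'$, and
$\Pic(R)$ is torsion free. Hence $\Lambda'=\Lambda$.
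\end{proof}

\subsection{Construction of the limit tangent space}\label{construction}

In this subsection and the next, $(X,A)$ is arbitrary and
$d\geq\max(2,\delta)$. Fix general sections $s_0,\dots,s_n\in S_1$,
independently of $d$. For $(\Pp^n,\Oo(1))$ they are just coordinates. Put
$\omega=\dd s_0\wedge\dots\wedge\dd s_n$. Let $\eta_i$ be the cofactor forms of
$s_0,\dots,s_n$, and let $D_i\subset X$ be the divisor of $s_i$. Bertini's
theorem and the existence of Lefschetz pencils give the following properties.

\begin{enumerate}
\item[(G1)] The $D_i$ are smooth and connected, and $\sum D_i$ has simple
normal crossings.
\item[(G2)] The zero locus of $\eta_i$ has codimension at least two in $X$, and
none of its components lies in $D_i$.
\item[(G3)] Consider the map $X\dashrightarrow\Pp^{n-1}$ given by
$(s_k)_{k\neq i}$. The closure of a general fibre is a smooth connected curve.
The preimage in $D_i$ of a general line is a smooth connected curve, simply
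branched over that line.
\end{enumerate}

By (G1), the morphism $(s_0:\dots:s_n):X\to\Pp^n$ is finite and flat, and it is
\'etale wherever $n$ of the $D_i$ meet. Every component of $D_i\cap D_j$
contains such a point. So $s_0,\dots,s_n$ are local coordinates on $Y$ over a
general point of each component.

Put
\[
a=d-1,\qquad \ell=\sum_i s_i,\qquad m_i=\prod_{k\neq i}s_k^a,\qquad
m_{ij}=\prod_{k\neq i,j}s_k^a,
\]
and consider the ideal sheaf
\[
\Ii=(m_0,\dots,m_n)=\bigcap_{i<j}(s_i^a,s_j^a).
\]
This equality holds for monomial ideals on $\Pp^n$, and it is preserved by flat
pullback. We will repeatedly use the following observation. If
$\sum m_iF_i=0$ for regular forms $F_i$, then $F_i$ is divisible by $s_i^a$.
Indeed, $s_i^a$ divides $m_k$ for $k\neq i$, while $m_i$ does not vanish
identically on $D_i$.

Let $W_t$ be spanned by
\[
f_i=\tfrac1d\,(s_i^d+t\ell^d),\qquad 0\leq i\leq n,
\]
and let $\Phi_t$ be the corresponding map \eqref{Phi}. Then
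\begin{equation}\label{Phi0}
\Phi_0(h_0,\dots,h_n)=\sum_i m_i\,\eta_i\wedge\dd h_i.
\end{equation}
The map $\rho$ is not an immersion at $W_0$. Let $P_i$ be the span of the
monomials of degree $d$ in $(s_k)_{k\neq i}$ which are not pure powers, and put
$P=\bigoplus_iP_i\subset S_d^{n+1}$.

\begin{lemma}\label{kernel}
We have $P\subset\ker\Phi_0$ and $\dim\im\Phi_0=r-\dim P$.
\end{lemma}

\begin{proof}
If $\Phi_0(h)=0$, then $s_i^a$ divides $\eta_i\wedge\dd h_i$. It follows that
$h_i=q_i+c_is_i^d$, where $q_i$ is a form in $(s_k)_{k\neq i}$ and
$c_i\in\Cc$. This is immediate for $\delta=1$, and it is Lemma \ref{wronskian}
in general. Such a tuple lies in the kernel exactly when $\sum c_i=0$. So the
kernel has dimension $\dim P+n(n+1)+n$, and \eqref{r} gives the result.
\end{proof}

Write $\partial_j=\partial/\partial s_j$. The matrix $(\partial_jf_i)$ is the
sum of $\operatorname{diag}(s_i^a)$ and the matrix with all entries $t\ell^a$.
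For $i\neq j$ its $(i,j)$ cofactor is $-t\ell^am_{ij}+O(t^2)$. Hence for
$q=(q_i)\in P$ we have $\Phi_t(q)=-t\kappa(q)+O(t^2)$, where
\[
\kappa(q)=\ell^a\sum_{i\neq j}m_{ij}\,(\partial_jq_i)\,\omega.
\]
Define
\[
T_0=\im\Phi_0+\kappa(P).
\]
Let $F=\Phi_0(h)+\kappa(q)$. Over a general point of any component of
$D_i\cap D_j$, the form $\ell^am_{ij}\omega$ does not vanish, and
\begin{equation}\label{component}
\frac{F}{\ell^am_{ij}\,\omega}\equiv\partial_jq_i+\partial_iq_j
\pmod{(s_i^a,s_j^a)}.
\end{equation}
The first summand is independent of $s_i$, and the second is independent of
$s_j$.

\begin{proposition}\label{limit}
An element of $T_0$ whose coefficients lie in $\Ii$ belongs to $\im\Phi_0$.
Moreover $\dim T_{W_t}=r$ for general $t$, and $T_0=\lim_{t\to0}T_{W_t}$. In
particular $\rho$ is generically finite.
\end{proposition}

\begin{proof}
Suppose that $\kappa(q)$ has coefficients in $\Ii$. We claim that $q=0$. By
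\eqref{component}, the polynomial $\partial_jq_i+\partial_iq_j$ lies in
$(s_i^a,s_j^a)$ for all $i\neq j$.

All exponents in $q_i$ are at most $a$. A monomial of $q_i$ in which $s_j$ has
exponent at least two would give a monomial of $\partial_jq_i$ which involves
$s_j$ and is not in $(s_i^a,s_j^a)$. It could not cancel against
$\partial_iq_j$. So all monomials of all the $q_i$ are squarefree.

Now let $\Sigma$ be a set of $d+1$ indices. For $i\in\Sigma$, let $u_i$ be the
coefficient of $\prod_{k\in\Sigma\setminus\{i\}}s_k$ in $q_i$. Then
$u_i+u_j=0$ for all distinct $i,j\in\Sigma$. Since $d+1\geq3$, all the $u_i$
vanish. This proves the claim.

The elements of $\im\Phi_0$ have coefficients in $\Ii$, so the claim gives the
first assertion. For the rest, choose a complement $E$ of $\ker\Phi_0$. The
linear maps
\[
E\oplus P\to\Omega^{n+1}_{(n+1)d},\qquad
(h,q)\mapsto\Phi_t(h)-t^{-1}\Phi_t(q),
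\]
depend polynomially on $t$. At $t=0$ the map is injective by the claim, and its
image is $T_0$. By Lemma \ref{kernel} the source has dimension $r$. For general
$t$ the image is therefore an $r$-dimensional subspace of $T_{W_t}$, and it
equals $T_{W_t}$ by \eqref{r}.
\end{proof}

\subsection{Results on the vanishing of coefficients}

\begin{proposition}\label{vanishing}
Assume that $d\geq\max(4,\delta)$, or that $d=3$ and $\delta=1$. Then every
$\xi\in C(T_0)$ has its coefficients in $\Ii$.
\end{proposition}

\begin{proof}
The complete intersection ideal $(s_i^a,s_j^a)$ has no embedded components. So
it suffices to show that the coefficients of $\xi$ lie in this ideal at a
general point of each component of $D_i\cap D_j$. We work with holomorphic
germs at such a point.

Choose $k\neq i,j$ and identify $X\setminus D_k$ with the slice $s_k=1$ of $Y$.
Use the local coordinates $x=s_i$, $y=s_j$ and $z_1,\dots,z_{n-2}$, where the
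$z_l$ are the remaining sections. By Euler's relation, $\dd h$ is determined
along the slice by the first jet of the restriction of $h\in S_d$. So on the
slice
\[
\frac{\xi\wedge\dd h}{\ell^am_{ij}\,\omega}=\Dd h,\qquad
\Dd=p_x\partial_x+p_y\partial_y+\sum_{l=1}^{n-2}p_l\partial_{z_l}+p_0.
\]
The coefficients of $\Dd$ and those of $\xi$ generate the same ideal. Below,
$\equiv$ denotes congruence modulo $(x^a,y^a)$. We must show that
$\Dd\equiv0$.

By \eqref{component}, $\partial_x\partial_y\Dd h\in(x^{a-1},y^{a-1})$ for all
$h\in S_d$. The operator $\partial_x\partial_y\Dd$ has order at most three, and
$S_d$ contains all polynomials of degree at most three in our coordinates.
Testing on monomials of increasing degree shows that all coefficients of this
operator lie in $(x^{a-1},y^{a-1})$. Expanding in $x$ and $y$, with functions
of $z$ as coefficients, we obtain:
\begin{quote}
$(*)$ For every holomorphic germ $h$, no monomial $x^by^c$ with
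$1\leq b,c\leq a-1$ occurs in $\Dd h$.
\end{quote}
In particular $x^{a-1}y^{a-1}$ never occurs in $p_lh=\Dd(z_lh)-z_l\Dd h$, for
$1\leq l\leq n-2$. Letting $h$ run through the monomials in $x,y$ gives
$p_l\equiv0$.

For $-1\leq b,c\leq a-1$, let $\alpha_{bc}$ be the coefficient of $x^{b+1}y^c$
in $p_x$. Let $\beta_{bc}$ be that of $x^by^{c+1}$ in $p_y$, and $\gamma_{bc}$
that of $x^by^c$ in $p_0$. A coefficient is zero if an exponent is negative.
Applying $(*)$ to $h=x^\mu y^\nu$ gives
\begin{equation}\label{linear}
\mu\alpha_{bc}+\nu\beta_{bc}+\gamma_{bc}=0
\end{equation}
whenever $\mu,\nu\geq0$, $1\leq b+\mu\leq a-1$ and $1\leq c+\nu\leq a-1$.

\medskip

\emph{The case $d\geq4$.} Here $a\geq3$. If $b\leq a-2$, then at least two
values of $\mu$ are allowed, so $\alpha_{bc}=0$. If $b=a-1$, then the allowed
value is $\mu=0$. The same holds for $c$, $\nu$ and $\beta_{bc}$. Now
\eqref{linear} gives $\gamma_{bc}=0$ in all cases. Thus
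$p_x\equiv p_y\equiv p_0\equiv0$.

\medskip

\emph{The case $d=3$, $X=\Pp^n$.} Here $a=2$, $\mu=1-b$ and $\nu=1-c$. The
equations \eqref{linear} say that
\[
p_x\equiv x(\alpha+\alpha'y),\quad p_y\equiv y(\beta+\beta'x),\quad
p_0\equiv-(\alpha+\beta+\beta'x+\alpha'y)
\]
for some functions $\alpha,\alpha',\beta,\beta'$ of $z$. Consequently
\begin{equation}\label{values}
\begin{gathered}
\Dd1=p_0,\qquad\Dd x\equiv-\beta x,\qquad\Dd y\equiv-\alpha y,\\
\Dd h\equiv0\quad\text{for }h\in(x,y)^2.
\end{gathered}
\end{equation}
It remains to show that $\Dd1\equiv\Dd x\equiv\Dd y\equiv0$.

Suppose that $n\geq3$. By \eqref{component}, for every polynomial $h$ of degree
at most three, $\Dd h$ is congruent to a polynomial of degree at most two. This
applies to $\Dd1$ and to $\Dd(z_1^3)\equiv z_1^3\Dd1$, so $\Dd1\equiv0$. It
applies to $\Dd x\equiv-\beta x$ and to $\Dd(z_1^2x)\equiv-\beta z_1^2x$, so
$\beta=0$. Likewise $\alpha=0$.

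Suppose that $n=2$. For $\{i,j,k\}=\{0,1,2\}$ write
$q_i=u_{ij}s_js_k^2+u_{ik}s_ks_j^2$. In the chart $s_k=1$, the right side of
\eqref{component} is
\[
\varphi_k=u_{ij}+u_{ji}+2u_{jk}s_i+2u_{ik}s_j.
\]
If $\varphi_j=0$, then $u_{ij}=u_{kj}=u_{ik}+u_{ki}=0$. If also $\varphi_i=0$,
then $u_{ji}=u_{ki}=u_{jk}+u_{kj}=0$, and hence $\varphi_k=0$. Now take
$F=\xi\wedge\dd h$, where $h$ is $s_k^3$, $s_k^2s_i$ or $s_k^2s_j$. In the
charts $s_i=1$ and $s_j=1$, the function $h$ vanishes to order at least two at
the origin. So $\varphi_i=\varphi_j=0$, by \eqref{values} applied in those
charts. Hence $\varphi_k=0$. These three choices of $h$ give
$\Dd1\equiv\Dd x\equiv\Dd y\equiv0$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{main}
Let $(X,A)=(\Pp^n,\Oo(1))$ with $n\geq2$, and let $d\geq2$. The Jacobian map is
birational onto its image if and only if $(n,d)\neq(2,2)$.
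\end{theorem}

\begin{proof}
The case $d=2$ is covered by Section \ref{example} and
Proposition \ref{quadrics}. Let $d\geq3$ and $\xi\in C(T_0)$. The coefficients
of $\xi$ in the basis $\eta_0,\dots,\eta_n$ are forms of degree $nd-n=na$. By
Proposition \ref{vanishing} they lie in the saturated ideal
$(m_0,\dots,m_n)$, whose generators have degree $na$. So
\[
\xi=\sum_{j,k}c_{jk}\,m_j\eta_k,\qquad c_{jk}\in\Cc.
\]
The equation $\dd\xi=0$ reads $\sum_{j\neq k}c_{jk}\,m_j/s_k=0$. In the
monomial $m_j/s_k$, the exponent of $s_j$ is $0$, that of $s_k$ is $a-1$, and
all other exponents are $a$. Since $a\geq2$, these monomials are distinct.
Hence $c_{jk}=0$ for $j\neq k$, and $\dim C(T_0)\leq n+1$. We conclude by
Propositions \ref{limit} and \ref{criterion}.
\end{proof}

\begin{remark}
The word ``general'' cannot be omitted from the theorem in the Introduction.
For $d\geq3$, take distinct base point free pencils $\langle f_0,f_1\rangle$ of
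binary forms of degree $d$ in $x_0,x_1$ with the same Wronskian. The
endomorphisms $(f_0:f_1:x_2^d:\dots:x_n^d)$ then have the same ramification
divisor.
\end{remark}

\begin{remark}
Suppose that $W$ is the only point of its fibre, and that its Jacobian
hypersurface is defined over a subfield $K\subset\Cc$. Then $W$ is stable
under $\operatorname{Aut}(\Cc/K)$, so it is defined over $K$. Thus, for
$(n,d)\neq(2,2)$ and outside a proper closed subset, an endomorphism with real
critical hypersurface becomes real after an automorphism of the target.
Compare \cite{EG} for $n=1$.
\end{remark}

\section{An application to projections of arbitrary manifolds}
\label{application}

On an arbitrary $X$, the constants $c_{jk}$ in the last proof are replaced by
forms in the space $\Omega^n_n$, which does not depend on $d$. We control these
forms by means of logarithmic differentials and residues. We keep the sections
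$s_i$ of Section \ref{construction} and assume that $\delta\geq2$.

Consider the morphism $(s_1,\dots,s_n):Y\to\Aa^n$. Fix a point
$o\in D_1\cap\dots\cap D_n$. By (G3) there is a dense open set
$U\subset(\Cc^*)^n$ over which this morphism is smooth, and such that for
$\sigma\in U$ the fibre $C_\sigma$ maps isomorphically onto an open subset of a
smooth connected curve $\overline C_\sigma\subset X$. This curve has degree
$\delta$ and passes through $o$, where $s_1/s_0$ is a local coordinate on it.

A rational $(n+1)$-form $F$ on $Y$ which is regular along $C_\sigma$ defines a
$1$-form $F/\eta_0$ on $C_\sigma$. Let $\res_\sigma(F)$ be its residue at $o$.
It is a contour integral, so it depends continuously on $\sigma$. Exact forms
have no residues, and therefore
\begin{equation}\label{exact}
\res_\sigma(\eta_0\wedge\dd h)=0\qquad\text{for all }h\in S_d.
\end{equation}

\begin{lemma}\label{residue}
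There is an integer $c$ with the following property. Let
$\theta\in\Omega^n_n$, and suppose that
\[
\res_\sigma\big(g\,\theta\wedge\dd(s_k/s_1)\big)=0
\]
for all $\sigma\in U$, all $2\leq k\leq n$ and all
$g\in S_0\cup\dots\cup S_c$. Then $\theta\wedge\dd(s_k/s_1)=0$ for
$2\leq k\leq n$.
\end{lemma}

\begin{proof}
As $c$ grows, the forms satisfying the hypothesis make up a decreasing chain of
subspaces of $\Omega^n_n$. Choose $c$ where the chain has stabilized. The
hypothesis then holds for $g$ of every weight.

The function $s_0$ on $C_\sigma$ has a simple pole at $o$. Since
$\overline C_\sigma$ is not a line, some hyperplane contains its tangent line
at $o$ but not the whole curve. The corresponding $u\in S_1$ is a nonzero
function on $C_\sigma$ with a zero at $o$. So the products $g=s_0^iu^j$ attain
every integer order at $o$. Any nonzero meromorphic $1$-form acquires a simple
pole at $o$ after multiplication by one of them. Hence
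$\theta\wedge\dd(s_k/s_1)$ vanishes along every $C_\sigma$.
\end{proof}

\begin{theorem}\label{general}
Let $X$ be a smooth projective variety of dimension $n\geq2$, and let $A$ be
very ample. For all sufficiently large $d$, the Jacobian map of $A^d$ is
birational onto its image.
\end{theorem}

\begin{proof}
By Theorem \ref{main} we may assume that $\delta\geq2$. Choose $c$ so that
Lemma \ref{residue} holds for every ordering of $s_0,\dots,s_n$, and put
$e=\dim\Omega^{n+1}_{n+1}$. Take $d$ so large that
\begin{equation}\label{large}
\begin{gathered}
d\geq\max(4,\ \delta,\ c+2e+1),\\
\Omega^{n+1}_{2n+1-a}=0,\qquad H^1(X,\Ee^n\otimes A^{n-a})=0.
\end{gathered}
\end{equation}
The last condition holds for large $d$ by Serre duality and Serre vanishing,
because $n\geq2$. Let $\xi\in C(T_0)$. By Propositions \ref{limit} and
\ref{criterion}, it suffices to show that $\xi$ is a linear combination of the
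forms $m_j\eta_j$.

\medskip

\emph{Step 1: decomposition of $\xi$.} By Proposition \ref{vanishing}, $\xi$ is
a section of $\Ii\otimes\Ee^n\otimes A^{nd}$. The relations
$s_i^am_i=s_0^am_0$ give the Hilbert--Burch resolution
\[
0\to(A^{-(n+1)a})^{\oplus n}\to(A^{-na})^{\oplus(n+1)}\to\Ii\to0.
\]
Tensor it with $\Ee^n\otimes A^{nd}$. By \eqref{large} we can write
\[
\xi=\sum_jm_j\theta_j,\qquad\theta_j\in\Omega^n_n.
\]
By symmetry it suffices to prove that $\theta:=\theta_0$ is a constant multiple
of $\eta_0$.

\medskip

\emph{Step 2: logarithmic forms.} Put $v_j=\prod_{k\neq j}s_k$, so that
$m_j=v_j^a$. The equation $\dd\xi=0$ reads
\[
\sum_jv_j^{a-1}B_j=0,\qquad
B_j=a\,\dd v_j\wedge\theta_j+v_j\,\dd\theta_j\in\Omega^{n+1}_{2n}.
\]
So $B_j$ is divisible by $s_j^{a-1}$, and $B_j=0$ by \eqref{large}. For
$\psi=\theta/v_0$ this gives
\[
\dd\psi=(1+a^{-1})\,\dd\theta/v_0.
\]
Thus $\psi$ and $\dd\psi$ both have at most simple poles along $v_0=0$. In
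other words, $\psi$ is logarithmic.

Compactify $Y$ to a $\Pp^1$-bundle over $X$ by adding two sections. The form
$\psi$ has weight zero. Locally it is therefore
$\psi_1+\psi_2\wedge\dd w/w$, where $w$ is a fibre coordinate and
$\psi_1,\psi_2$ are logarithmic forms on $X$. So $\psi$ is also logarithmic
along the two sections. On a projective manifold, a global form with
logarithmic poles along a normal crossing divisor is closed (\cite{Del},
Corollaire 3.2.14). Hence $\dd\theta=0$, and $B_0=0$ becomes
\begin{equation}\label{sum}
\sum_{k=1}^n\theta\wedge\frac{\dd s_k}{s_k}=0.
\end{equation}

\medskip

\emph{Step 3: residues.} For $h\in S_d$, the form $\xi\wedge\dd h$ lies in
$T_0$ and has coefficients in $\Ii$. By Proposition \ref{limit} and
\eqref{Phi0}, there are $h_j\in S_d$ with
\[
\sum_jm_j(\theta_j\wedge\dd h-\eta_j\wedge\dd h_j)=0.
\]
It follows that
$\theta\wedge\dd h\in\eta_0\wedge\dd S_d+s_0^a\,\Omega^{n+1}_{n+1}$. So the
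subspace
\[
S'=\{h\in S_d\mid\theta\wedge\dd h\in\eta_0\wedge\dd S_d\}
\]
has codimension at most $e$ in $S_d$.

Fix $g\in S_b$ with $0\leq b\leq c$. For a form $q$ of degree $d-b$ in
$s_1,\dots,s_n$, put
\[
\lambda_\sigma(q)=\res_\sigma\big(\theta\wedge\dd(gq)\big).
\]
By the Leibniz rule, $\lambda_\sigma(q)$ depends only on the first jet of $q$
at $[\sigma]\in\Pp^{n-1}$. By \eqref{exact}, all the $\lambda_\sigma$ vanish on
the subspace $\{q\mid gq\in S'\}$, which has codimension at most $e$.

Forms of degree $d-b\geq2e+1$ separate first jets at any $e+1$ distinct points.
So nonzero functionals $\lambda_\sigma$ at $e+1$ distinct points $[\s[\sigma]$ would be linearly independent, which is impossible. Hence
$\lambda_\sigma=0$ outside at most $e$ points of $\Pp^{n-1}$. Since $n\geq2$,
continuity gives $\lambda_\sigma=0$ for all $\sigma\in U$.

Now take $q=(\sigma_1s_k-\sigma_ks_1)s_1^{d-b-1}$, where $2\leq k\leq n$. Along
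$C_\sigma$ we have $q=0$, and $\dd q$ is a nonzero constant multiple of
$\dd(s_k/s_1)$. So $\theta$ satisfies the hypothesis of Lemma \ref{residue}. By
that lemma, all summands in \eqref{sum} are equal. Hence
$\theta\wedge\dd s_k=0$ for $1\leq k\leq n$.

It follows that $\theta=\phi\,\eta_0$ for a rational function $\phi$ of weight
zero, that is, for a rational function on $X$. By (G2), $\phi$ is regular
outside a subset of codimension at least two. It is therefore regular on $X$,
and hence constant.
\end{proof}

\begin{remark}
The threshold \eqref{large} is not explicit, because the integer $c$ in
Lemma \ref{residue} comes from a descending chain. We determine the exact range
of $d$ only for projective space. We make no claim for curves of positive
genus.
\end{remark}

\section{Appendix: a Wronskian estimate}

The following lemma was used in Lemma \ref{kernel}. Its proof compares the
zeros and the poles of a Wronskian, as in the Fuchs relation and in the work of
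Brownawell and Masser \cite{BM}. The sections $s_i$ satisfy (G1)--(G3).

\begin{lemma}\label{wronskian}
Let $d\geq\max(2,\delta)$ and $h\in S_d$. If $s_i^{d-1}$ divides
$\eta_i\wedge\dd h$, then $h=q+cs_i^d$, where $q$ is a form of degree $d$ in
$(s_k)_{k\neq i}$ and $c\in\Cc$.
\end{lemma}

\begin{proof}
We may assume that $i=0$ and $\delta\geq2$. The hypersurface
$\{s_0=0\}\subset Y$ is finite and flat of degree $\delta$ over
$\Aa^n\setminus\{0\}$. Since $n\geq2$, the trace of $h$ under this map is a
form of degree $d$ in $s_1,\dots,s_n$. Subtracting such a form from $h$ does
not change $\eta_0\wedge\dd h$. So we may assume that the trace is zero.

We claim that $h$ then vanishes on $D_0$. Granting this, suppose that
$h\neq0$, and let $\mu\geq1$ be its order along $D_0$. At a general point of
$D_0$ we have $\eta_0\wedge\dd h=(\partial_0h)\,\omega$, which has order
$\mu-1$. So $\mu\geq d$, and $h/s_0^d$ is a regular function on $X$, hence a
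constant. This proves the lemma.

\medskip

Suppose that the claim is false. Choose a general line in $\Pp^{n-1}$, and let
$\Gamma\subset D_0$ be its preimage. By (G2) and (G3), the curve $\Gamma$ is
smooth and connected, it avoids the zeros of $\eta_0$, and it is simply
branched over the line. Also $h$ does not vanish identically on $\Gamma$. By
the Riemann--Hurwitz formula, the number of branch points is
\[
\beta\geq2(\delta-1).
\]
Lift the line to an affine line $z\mapsto\sigma^0+z\sigma^1$ in
$\Aa^n\setminus\{0\}$, where $[\sigma^1]$ is not a branch point. Let
$h_1(z),\dots,h_\delta(z)$ be the values of $h$ at the points of
$\{s_0=0\}$ over $z$. Their sum is zero.

The monodromy group is transitive and generated by transpositions, so it is
the full symmetric group. The linear relations among the $h_j$ form a proper
invariant subspace of $\Cc^\delta$ containing $(1,\dots,1)$. This subspace must
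be a line. Hence the $h_j$ span a space of dimension $k=\delta-1$. Let
$\Delta\neq0$ be the Wronskian of a basis. It is holomorphic away from the
branch points, and $\Delta^2$ is single-valued.

\medskip

At infinity each $h_j$ is meromorphic, with a pole of order at most $d$. Choose
a basis with distinct orders at infinity. Its pole orders are at most
$d,d-1,\dots,d-k+1$. So the pole order of $\Delta$ is at most
\begin{equation}\label{infinity}
kd-2\binom k2=k(a-k+2).
\end{equation}

Now let $z_0$ be a branch point, at which $h_1$ and $h_2$ are interchanged.
Since $\eta_0\neq0$ at the ramification point, the map $Y\to\Aa^n$ is smooth
there. So the preimage in $Y$ of our affine line is a surface with local
coordinates $(z,w)$. By Weierstrass preparation we can choose $w$ so that
\[
s_0=(\text{unit})\cdot(w^2-\varepsilon(z)).
\]
The function $\varepsilon$ has a simple zero at $z_0$, because $\Gamma$ is
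smooth. By hypothesis, $\partial h/\partial w$ is divisible by
$(w^2-\varepsilon)^a$. Therefore
\[
h_1-h_2=\pm\int_{-\sqrt\varepsilon}^{\sqrt\varepsilon}
\frac{\partial h}{\partial w}\,\dd w
\]
vanishes to order at least $a+\frac12$ in $z-z_0$. The functions
$h_1-h_2,h_3,\dots,h_\delta$ form a basis, and all but the first are
holomorphic at $z_0$. So $\Delta$ vanishes at $z_0$ to order at least
$a-k+\frac32$. This number is positive, since $d\geq\delta$ means that
$a\geq k$.

Thus $\Delta^2$ is a nonzero polynomial. Comparing its zeros with
\eqref{infinity} gives
\[
2k\left(a-k+\tfrac32\right)\leq\beta\left(a-k+\tfrac32\right)\leq k(a-k+2).
\]
Hence $a\leq k-1$, which contradicts $a\geq k$.
\end{proof}

\end{document}
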